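\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,fullpage}

\newcommand{\sHom}{\underline{\operatorname{Hom}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{Setup}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{conjecture*}{Conjecture}

\begin{document}

\title{Rigidity and generation for finite weakly simple-minded systems}
\author{Claude}
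\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhang conjectured that every finite weakly simple-minded system over a self-injective algebra is simple-minded. We give a partial solution over an algebraically closed field. In the first part the self-injective algebra is arbitrary. We show that the extension closure of such a system is open in every module variety. It follows that the members of the system are fixed by the identity component of the automorphism group, and that only finitely many modules of each dimension occur in such systems. In the second part we deduce the conjecture for all quantum complete intersections, all finite dimensional Nichols algebras of diagonal type and all finite dimensional local Hopf algebras. The general case is not settled.
\end{abstract}

\section{Introduction}

Let $A$ be a finite dimensional self-injective algebra. Its non-projective simple modules satisfy Schur's lemma in the stable module category, and every object of that category is an iterated extension of them. A set of objects with these two properties is a simple-minded system. The notion is due to Koenig and Liu \cite{KL}, and its triangulated formulation to Dugas \cite{Du}. Unlike the set of simple modules, the class of simple-minded systems is preserved by stable equivalences. This connects it with the Auslander--Reiten conjecture on the number of non-projective simple modules.

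Koenig and Liu also considered weakly simple-minded systems, for which one only asks that every nonzero object receive a nonzero morphism from the system. The two notions agree for representation-finite self-injective algebras \cite{KL}. Zhang showed that they differ for a $2$-domestic Brauer graph algebra (see \cite[Remark 2.7]{Z}). Since simple-minded systems are always finite, he was led to the following statement, whose history is recalled in the introduction of \cite{Bis}.

\begin{conjecture*}[Zhang]
Every finite weakly simple-minded system over a self-injective algebra is simple-minded.
\end{conjecture*}

The conjecture has recently been proved for split self-injective biserial algebras \cite{Bis}. For group algebras of finite $p$-groups in characteristic $p$ it can be deduced from Carlson's theorem that a module with one-dimensional stable endomorphism ring is endotrivial \cite{Ca}. \emph{We neither prove nor disprove the conjecture in general.} We establish a geometric property of finite weakly simple-minded systems over arbitrary self-injective algebras, and use it to prove the conjecture for a class of local algebras. This class contains all exterior algebras, so it contains wild algebras of arbitrarily large representation dimension \cite{Ro}. The ground field is algebraically closed throughout.

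Section \ref{sec.prelim} fixes the terminology. In Section \ref{sec.deform} we study families of modules over a curve. When the system is finite, a single member maps nontrivially to infinitely many fibres of any family which is not generically projective. Specializing such maps and passing to cones gives the following result (see Theorem \ref{thm.open} and Corollary \ref{cor.rigid}).

\begin{theorem*}
Let $\cS$ be a finite weakly simple-minded system over a self-injective algebra $A$. The modules in the extension closure of $\cS$ form an open subset of every module variety of $A$. Each member of $\cS$ is fixed, up to isomorphism, by the identity component of $\Aut(A)$. Moreover, in each dimension only finitely many isomorphism classes of indecomposable modules belong to some finite weakly simple-minded system.
\end{theorem*}

In Section \ref{sec.covers} we glue successive covers by means of the octahedral axiom, and bound the number of steps in terms of the syzygies of the system. In Section \ref{sec.coactions} we use a coaction of a local algebra to filter the syzygy of a module by twists of that module. The theorem above removes the twists, and we obtain our main result (see Theorem \ref{thm.main} for a more general statement, and Example \ref{ex.main}).

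\begin{theorem*}
Let $A$ be a non-semisimple algebra of one of the following kinds:
\begin{enumerate}
\item a quantum complete intersection, with arbitrary exponents and parameters;
\item a finite dimensional Nichols algebra of diagonal type;
\item a finite dimensional local Hopf algebra.
\end{enumerate}
Then every finite weakly simple-minded system over $A$ is simple-minded and has exactly one element.
\end{theorem*}

\section{Preliminaries}\label{sec.prelim}

We fix an algebraically closed field $k$ and a finite dimensional self-injective $k$-algebra $A$. Modules are left modules. Apart from the families of Section \ref{sec.deform}, they are finite dimensional. We write $\cT$ for the stable module category of $A$ and $\sHom$ for its morphism spaces. The category $\cT$ is triangulated, $[-1]$ is the syzygy functor, and short exact sequences of modules induce triangles (see \cite{Ha}). For classes $\mathcal{X}$ and $\mathcal{Y}$ of objects, $\mathcal{X}\star\mathcal{Y}$ is the class of middle terms of triangles $X\longrightarrow M\longrightarrow Y\stackrel{+}{\longrightarrow}$ with $X\in\mathcal{X}$ and $Y\in\mathcal{Y}$. This operation is associative.

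\subsection{Orthogonal systems:}
A set $\cS$ of objects of $\cT$ is an \emph{orthogonal system} if $\sHom(S,S)\cong k$ and $\sHom(S,S')=0$, for all distinct $S,S'\in\cS$. We always represent its members by modules without nonzero projective summands. Put
$$\cF_0(\cS)=\{0\},\qquad \cF_n(\cS)=\cF_{n-1}(\cS)\star(\cS\cup\{0\}),\qquad \cF(\cS)=\bigcup_{n\geq0}\cF_n(\cS).$$
All these classes are taken to be closed under isomorphisms in $\cT$, and we omit $\cS$ from the notation when it is clear. By associativity, $\cF_n=(\cS\cup\{0\})\star\cF_{n-1}$ and $\cF$ is closed under extensions. We denote by $\cS^\perp$ the class of objects $X$ such that $\sHom(S,X)=0$ for all $S\in\cS$.

\begin{definition}[see \cite{KL,Du}]
An orthogonal system $\cS$ is \emph{simple-minded} if $\cF(\cS)=\cT$. It is \emph{weakly simple-minded} if $\cS^\perp=0$.
\end{definition}

The next lemma goes back to Dugas \cite{Du}. We include the short proof.

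\begin{lemma}\label{lem.cone}
Let $\cS$ be an orthogonal system, let $X\in\cF_n$ and let $f:S\longrightarrow X$ be a nonzero morphism in $\cT$, with $S\in\cS$. Then $n\geq1$ and $\cone(f)\in\cF_{n-1}$.
\end{lemma}
\begin{proof}
Since $X\neq0$, we have $n\geq1$. We use induction on $n$. Choose a triangle $X'\longrightarrow X\stackrel{p}{\longrightarrow}S'\stackrel{+}{\longrightarrow}$ with $X'\in\cF_{n-1}$ and $S'\in\cS\cup\{0\}$. If $pf\neq0$, then $pf$ is an isomorphism and $\cone(f)\cong X'$. Otherwise $f$ factors through a nonzero morphism $f':S\longrightarrow X'$. In that case $n\geq2$ and $\cone(f')\in\cF_{n-2}$ by induction. The octahedral axiom gives a triangle $\cone(f')\longrightarrow\cone(f)\longrightarrow S'\stackrel{+}{\longrightarrow}$, which proves the assertion.
\end{proof}

\subsection{Module varieties:}
Let $\Rep_d(A)$ be the affine variety of $A$-module structures on $k^d$. Its $\operatorname{GL}_d(k)$-orbits are the isomorphism classes of $d$-dimensional modules. By a point of a variety we mean a closed point.

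Given a module $S$, splice a projective presentation $P^{-1}\longrightarrow P^0\longrightarrow S\longrightarrow0$ with an embedding of $S$ into a projective module $P^1$. For any module $X$, the space $\sHom(S,X)$ is the middle cohomology of the complex
\begin{equation}\label{eq.complex}
\Hom_A(P^1,X)\stackrel{\alpha}{\longrightarrow}\Hom_A(P^0,X)\stackrel{\beta}{\longrightarrow}\Hom_A(P^{-1},X).
\end{equation}
As $X$ varies in $\Rep_d(A)$, this is a complex of vector bundles. Hence the function $X\mapsto\dim\sHom(S,X)$ is upper semicontinuous.

A module $X$ is projective if and only if $\sHom(A/\rad A,X)=0$. Indeed, if the inclusion of a simple submodule into an indecomposable module factors through a projective module, then it extends to the injective envelope. This extension is injective, hence split, so the indecomposable module is projective. In particular, the non-projective modules form a closed subset $N_d(A)$ of $\Rep_d(A)$.

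For $\varphi\in\Aut(A)$, the \emph{twist} ${}^\varphi X$ is the space $X$ with the action $a\cdot x=\varphi(a)x$. We write $\Aut^0(A)$ for the identity component of the algebraic group $\Aut(A)$.

\section{On deforming filtered modules}\label{sec.deform}

Let $C$ be a smooth irreducible affine curve with coordinate ring $R$. A \emph{family} over $C$ is an $A\otimes_kR$-module $X$ which is free of finite rank over $R$. We denote its fibre at $x\in C$ by $X_x$. A homomorphism of $A$-modules $f:S\longrightarrow X$ induces homomorphisms $f_x:S\longrightarrow X_x$.

\begin{lemma}\label{lem.specialize}
Let $X$ be a family over $C$, let $S$ be a module and let $c\in C$. If $\sHom(S,X_x)\neq0$ for infinitely many $x\in C$, then there is $f\in\Hom_A(S,X)$ such that $f_c$ is nonzero in $\cT$.
\end{lemma}
\begin{proof}
For the family $X$, the complex (\ref{eq.complex}) consists of finitely generated projective $R$-modules, and its fibre at $x$ is the corresponding complex for $X_x$. Put
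$$Z=\operatorname{Ker}\beta=\Hom_A(S,X),\qquad M=Z/\operatorname{Im}\alpha.$$
Since $R$ is a Dedekind domain, $\operatorname{Im}\beta$ is projective. Thus $Z$ is a direct summand of the middle term, and $Z_x$ is a subspace of $\operatorname{Ker}\beta_x$ for every $x$. We obtain injective maps
$$M_x=Z_x/\operatorname{Im}\alpha_x\longrightarrow\sHom(S,X_x).$$
They are bijective wherever $\operatorname{Coker}\beta$ is locally free, hence at all but finitely many points. By hypothesis $M$ is therefore not a torsion module, so $M_c\neq0$. Any $f\in Z$ with nonzero image in $M_c$ has the required property.
\end{proof}

\begin{proposition}\label{prop.curve}
Let $\cS$ be a finite weakly simple-minded system and let $X$ be a family over $C$. If $X_c\in\cF_n$ for some $c\in C$, then $X_x\in\cF_n$ for all but finitely many $x\in C$.
\end{proposition}
\begin{proof}
We use induction on $n$. The case $n=0$ is the openness of the projective locus, so let $n\geq1$. If almost all fibres are projective, there is nothing to prove. Otherwise infinitely many fibres lie outside $\cS^\perp$. As $\cS$ is finite, there is a single $S\in\cS$ such that $\sHom(S,X_x)\neq0$ for infinitely many $x$. Choose $f:S\longrightarrow X$ as in Lemma \ref{lem.specialize}, and extend it $R$-linearly to $S\otimes R$.

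Let $\iota:S\longrightarrow I$ be an injective envelope, and define $Y$ by the exact sequence
$$0\longrightarrow S\otimes R\xrightarrow{(f,\,\iota\otimes1)}X\oplus(I\otimes R)\longrightarrow Y\longrightarrow0.$$
A $k$-linear retraction of $\iota$ splits this sequence over $R$ and identifies $Y$, as an $R$-module, with $X\oplus((I/S)\otimes R)$. Hence $Y$ is a family, and for every $x$ we have a triangle
$$S\stackrel{f_x}{\longrightarrow}X_x\longrightarrow Y_x\stackrel{+}{\longrightarrow}.$$
Lemma \ref{lem.cone} gives $Y_c\in\cF_{n-1}$. By induction $Y_x\in\cF_{n-1}$ for almost all $x$, and for these points $X_x\in\cS\star\cF_{n-1}\subseteq\cF_n$.
\end{proof}

We can now pass from curves to module varieties.

\begin{theorem}\label{thm.open}
Let $\cS$ be a finite weakly simple-minded system. For all $n,d\geq0$, the set
$$U_n(d)=\{X\in\Rep_d(A)\mid X\in\cF_n(\cS)\}$$
is open in $\Rep_d(A)$. In particular, the modules in $\cF(\cS)$ form an open subset of $\Rep_d(A)$.
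\end{theorem}
\begin{proof}
We first show, by induction on $n$, that $U_n(d)$ is constructible for all $d$. The set $U_0(d)$ is open. For $S\in\cS$, the pairs $(X,f)$ with $X\in\Rep_d(A)$ and $f\in\Hom_A(S,X)$ form a closed subvariety $V_S$ of $\Rep_d(A)\times\Hom_k(S,k^d)$. Fix an injective envelope $\iota:S\longrightarrow I$ and a basis of a linear complement of $\iota(S)$. Then $(X,f)\mapsto\operatorname{Coker}(f,\iota)$ is a morphism
$$\kappa_S:V_S\longrightarrow\Rep_{d_S}(A),\qquad d_S=d+\dim I-\dim S.$$
Since $\cF_n=(\cS\cup\{0\})\star\cF_{n-1}$, the set $U_n(d)$ is the union of $U_{n-1}(d)$ and the projections to $\Rep_d(A)$ of the finitely many sets $\kappa_S^{-1}(U_{n-1}(d_S))$. It is constructible by Chevalley's theorem.

Suppose that $U_n(d)$ is not open. Then one of its points lies in the closure of an irreducible locally closed subset $W$ of the complement. Take an irreducible curve in $\overline{W}$ through this point and a point of $W$, and normalize it. We get a family over a smooth irreducible affine curve with one fibre in $\cF_n$ and almost all fibres outside $\cF_n$. This contradicts Proposition \ref{prop.curve}.
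\end{proof}

Open orbits are a familiar source of invariance under connected groups. They were used in this way for tilting complexes in \cite{HS}. In our situation they give the following.

\begin{corollary}\label{cor.rigid}
Let $S$ be a member of a finite weakly simple-minded system $\cS$ and put $d=\dim S$. The following assertions hold:
\begin{enumerate}
\item The orbit of $S$ is open in $N_d(A)$.
\item ${}^\varphi S\cong S$, for all $\varphi\in\Aut^0(A)$.
\end{enumerate}
Moreover, the number of isomorphism classes of $d$-dimensional indecomposable modules which belong to some finite weakly simple-minded system is at most the number of irreducible components of $N_d(A)$.
\end{corollary}
\begin{proof}
1) Consider the set of those $X\in U_1(d)\cap N_d(A)$ such that $\sHom(S',X)=0$ for all $S'\in\cS\setminus\{S\}$. It is open in $N_d(A)$, by Theorem \ref{thm.open} and semicontinuity. Its points are the $d$-dimensional modules which are stably isomorphic to $S$. As $S$ has no projective summands, these are exactly the modules isomorphic to $S$.

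2) The assignment $\varphi\mapsto{}^\varphi S$ is a morphism $\Aut^0(A)\longrightarrow N_d(A)$. By assertion 1, the preimage of the orbit of $S$ is an open subgroup. It is therefore the whole connected group $\Aut^0(A)$.

Finally, the orbit of $S$ is irreducible and open in $N_d(A)$, so its closure is an irreducible component. A component contains at most one dense open orbit.
\end{proof}

\section{Covers and their iteration}\label{sec.covers}

In this section $\cS$ is a finite orthogonal system. Iterated approximations by such systems are studied in \cite{Du}, and we claim no novelty for the method. We prove the precise statement that we need.

A morphism $b$ of $\cT$ is a \emph{ghost} if $\sHom(S,b)=0$ for all $S\in\cS$. The following is the usual ghost lemma (see \cite{Ch}).

\begin{lemma}\label{lem.ghost}
If $b$ is a composition of $n$ ghosts and $F\in\cF_n$, then $\sHom(F,b)=0$.
\end{lemma}
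\begin{proof}
The case $n=0$ is trivial. For $n\geq1$, choose a triangle $S\longrightarrow F\longrightarrow F'\stackrel{+}{\longrightarrow}$ with $S\in\cS\cup\{0\}$ and $F'\in\cF_{n-1}$. The composition of a morphism from $F$ with the first ghost vanishes on $S$, so it factors through $F'$. By induction it is annihilated by the remaining $n-1$ ghosts.
\end{proof}

\begin{proposition}\label{prop.covers}
If $\cS[-1]\subseteq\cF(\cS)$, then $\cT=\cF(\cS)\star\cS^\perp$. In particular, a finite weakly simple-minded system $\cS$ is simple-minded if and only if $\cS[-1]\subseteq\cF(\cS)$.
\end{proposition}
\begin{proof}
Fix $N\geq1$ such that $\cS[-1]\subseteq\cF_N$, and let $X_0$ be any object of $\cT$. Define triangles
$$C_i\stackrel{p_i}{\longrightarrow}X_i\stackrel{g_i}{\longrightarrow}X_{i+1}\stackrel{h_i}{\longrightarrow}C_i[1]\qquad(0\leq i\leq N),$$
where $C_i=\bigoplus_{S\in\cS}S\otimes_k\sHom(S,X_i)$ and $p_i$ is the evaluation morphism. By orthogonality, $\sHom(S,p_i)$ is bijective for every $S\in\cS$. Consequently $g_i$ is a ghost and $\sHom(S,h_i)$ is injective.

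Complete the compositions $g_N\cdots g_i$ to triangles
$$G_i\stackrel{q_i}{\longrightarrow}X_i\longrightarrow X_{N+1}\stackrel{w_i}{\longrightarrow}G_i[1],$$
with $G_N=C_N$, $q_N=p_N$ and $w_N=h_N$. For $i<N$, the octahedral axiom provides a triangle
\begin{equation}\label{eq.glue}
C_i\stackrel{a_i}{\longrightarrow}G_i\stackrel{b_i}{\longrightarrow}G_{i+1}\stackrel{+}{\longrightarrow}
\end{equation}
such that
$$q_ia_i=p_i,\qquad q_{i+1}b_i=g_iq_i,\qquad w_{i+1}=b_i[1]\,w_i.$$

We claim that $\sHom(S,q_i)$ is injective for all $S\in\cS$ and $i\leq N$, and that $b_i$ is a ghost for $i<N$. We use descending induction, the case $i=N$ being clear. Let $i<N$ and let $s:S\longrightarrow G_i$ be a morphism. Then $q_{i+1}b_is=g_iq_is=0$, so $b_is=0$ by the induction hypothesis. Thus $b_i$ is a ghost, and $s=a_is'$ for some $s':S\longrightarrow C_i$. If $q_is=0$, then $p_is'=0$, whence $s'=0$ and $s=0$. This proves the claim.

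Now let $u:S\longrightarrow X_{N+1}$ be a morphism, with $S\in\cS$. We have
$$(h_Nu)[-1]=b_{N-1}\cdots b_0\circ(w_0u)[-1].$$
The source of this morphism is $S[-1]\in\cF_N$, so it is zero by Lemma \ref{lem.ghost}. As $\sHom(S,h_N)$ is injective, we get $u=0$. Hence $X_{N+1}\in\cS^\perp$. The triangles (\ref{eq.glue}) show that $G_0\in\cF(\cS)$, and so $X_0\in\cF(\cS)\star\cS^\perp$. The last assertion follows at once.
\end{proof}

\section{Filtering syzygies by twists}\label{sec.coactions}

\subsection{Twisted coactions}
Let $\Gamma$ be a free abelian group of finite rank, possibly zero, and let $\chi:\Gamma\times\Gamma\longrightarrow k^\times$ be a bicharacter. For $\Gamma$-graded algebras $A$ and $H$, we denote by $A\otimes_\chi H$ the space $A\otimes_kH$ with the multiplication
$$(a\otimes h)(a'\otimes h')=\chi(|h|,|a'|)\,aa'\otimes hh'.$$
Here $|a|$ is the degree of a homogeneous element $a$ (cf.\ \cite[Chapter 1]{Lu}). For a finite dimensional local algebra, $\varepsilon$ denotes the unique algebra homomorphism to $k$. If the algebra is $\Gamma$-graded, then its radical is stable under the torus $\Hom(\Gamma,k^\times)$, and hence is homogeneous. In particular, $\varepsilon$ vanishes in nonzero degrees.

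\begin{setup}\label{setup}
We consider:
\begin{enumerate}
\item Finite dimensional local $\Gamma$-graded algebras $A$ and $H$, where $A\neq k$ is self-injective.
\item An algebra homomorphism $\delta:A\longrightarrow A\otimes_\chi H$ such that $(1\otimes\varepsilon)\delta=1_A$, and such that $H$ is projective as a left $A$-module via $(\varepsilon\otimes1)\delta:A\longrightarrow H$.
\end{enumerate}
\end{setup}

No coassociativity is required. The next lemma adapts the standard fact that, over a group algebra, tensoring with the regular module produces a free module. The module $X$ in the lemma need not be graded.

\begin{lemma}\label{lem.filtration}
In Setup \ref{setup}, let $X$ be any $A$-module. Each of $X[-1]$ and $X[1]$ is isomorphic in $\cT$ to a module having a finite filtration with factors of the form ${}^\varphi X$, where $\varphi\in\Aut^0(A)$.
\end{lemma}
\begin{proof}
Let $V$ be a graded $H$-module. For homogeneous $a\in A$ and $h\in H$, define operators on $X\otimes_kV$ by
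$$L_a(x\otimes v)=\chi(|v|,|a|)^{-1}ax\otimes v,\qquad M_h(x\otimes v)=x\otimes hv.$$
They give actions of $A$ and $H$, and $M_hL_a=\chi(|h|,|a|)L_aM_h$. Thus $a\otimes h\mapsto L_aM_h$ is an action of $A\otimes_\chi H$. Restricting along $\delta$, we obtain an $A$-module $X\odot V$. This construction is exact in $X$ and in $V$.

We compute it in two cases. First, $k\odot V$ is the restriction of $V$ along $(\varepsilon\otimes1)\delta$. Secondly, let $k_\gamma$ be the one-dimensional graded $H$-module in degree $\gamma$. Since $(1\otimes\varepsilon)\delta=1_A$, we have
$$X\odot k_\gamma={}^{\varphi_\gamma}X,\qquad\text{where }\varphi_\gamma(a)=\chi(\gamma,|a|)^{-1}a.$$
The automorphism $\varphi_\gamma$ lies in the image of the connected group $\Hom(\Gamma,k^\times)$, and hence in $\Aut^0(A)$.

A composition series of $X$ gives a filtration of $X\odot H$ with factors $k\odot H$. These factors are projective, so $X\odot H$ is projective. On the other hand, we have an exact sequence
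$$0\longrightarrow X\odot\rad H\longrightarrow X\odot H\longrightarrow X\longrightarrow0.$$
Therefore $X[-1]\cong X\odot\rad H$, and a graded composition series of $\rad H$ gives the desired filtration.

For $X[1]$, choose a simple graded submodule $k_\gamma$ of $H$ and put $X'={}^{\varphi_{-\gamma}}X$. Then $X=X'\odot k_\gamma$ is a submodule of the projective module $X'\odot H$. The quotient $X'\odot(H/k_\gamma)$ has a filtration of the required form.
\end{proof}

\begin{theorem}\label{thm.main}
In Setup \ref{setup}, every finite weakly simple-minded system $\cS$ over $A$ is simple-minded and has exactly one element.
\end{theorem}
\begin{proof}
Let $S\in\cS$. By Corollary \ref{cor.rigid}, all the factors in the filtrations which Lemma \ref{lem.filtration} gives for $X=S$ are isomorphic to $S$. Hence
\begin{equation}\label{eq.shifts}
S[-1]\in\cF(\{S\})\qquad\text{and}\qquad S[1]\in\cF(\{S\}).
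\end{equation}
By Proposition \ref{prop.covers}, the system $\cS$ is simple-minded.

Since $A\neq k$, the object $k$ of $\cT$ is nonzero, and so $\cS$ is not empty. Suppose that $\cS$ is the disjoint union of nonempty subsets $\cS_1$ and $\cS_2$, and put $\cT_i=\cF(\cS_i)$. There are no nonzero morphisms between $\cT_1$ and $\cT_2$ in either direction, and by (\ref{eq.shifts}) both classes are closed under shifts. Therefore any morphism between objects of the form $Y_1\oplus Y_2$, with $Y_i\in\cT_i$, is diagonal. It follows that these objects form a class closed under extensions. This class contains $\cS$, so it is the whole of $\cT$.

The indecomposable object $k$ then belongs to one of the $\cT_i$, say to $\cT_1$. Every module is an iterated extension of copies of $k$, so $\cT_1=\cT$. Orthogonality forces $\cT_2=0$, a contradiction.
\end{proof}

\subsection{Algebras with a twisted comultiplication}
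It remains to check that the algebras listed in the introduction fit into Setup \ref{setup}.

\begin{corollary}\label{cor.comultiplication}
Let $A\neq k$ be a finite dimensional local $\Gamma$-graded algebra. Suppose that there is an algebra homomorphism $\Delta:A\longrightarrow A\otimes_\chi A$ such that $(1\otimes\varepsilon)\Delta=1_A=(\varepsilon\otimes1)\Delta$. Then $A$ is self-injective and the conclusion of Theorem \ref{thm.main} holds for $A$.
\end{corollary}
\begin{proof}
Take $H=A$ and $\delta=\Delta$. Only self-injectivity needs a proof, and it was not used in the construction of $\odot$. Let $V=\Hom_k(A,k)$ be the standard graded injective left module. Filtering the first factor of $A\odot V$, we get a filtration by copies of $V$. Filtering the second factor, we get a filtration by twists of $A$, each of which is free. Thus $A\odot V$ is a nonzero module which is both injective and free, and so $A$ is self-injective.
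\end{proof}

\begin{example}\label{ex.main}
Corollary \ref{cor.comultiplication} applies to the following algebras, when they are different from $k$:
\begin{enumerate}
\item The quantum complete intersections
$$k\langle x_1,\dots,x_r\rangle\big/\big(x_i^{a_i}\ (1\leq i\leq r),\ \ x_jx_i-q_{ij}x_ix_j\ (i<j)\big),$$
for arbitrary integers $a_i\geq2$ and arbitrary $q_{ij}\in k^\times$.
\item Finite dimensional Nichols algebras of diagonal type.
\item Finite dimensional local Hopf algebras.
\end{enumerate}
\end{example}
\begin{proof}
1) Put $\Gamma=\mathbb{Z}^r$ and $|x_i|=e_i$. Write $a_i=m_ib_i$ as follows. In characteristic zero, $m_i=1$. In characteristic $p>0$, $m_i$ is the largest power of $p$ dividing $a_i$. Choose a primitive $b_i$-th root of unity $\zeta_i$, and set
$$\chi(e_i,e_i)=\zeta_i,\qquad\chi(e_j,e_i)=q_{ij},\qquad\chi(e_i,e_j)=q_{ij}^{-1}\qquad(i<j).$$
Let $u_i=x_i\otimes1$ and $v_i=1\otimes x_i$ in $A\otimes_\chi A$. For $i<j$ we have $v_ju_i=q_{ij}u_iv_j$ and $u_jv_i=q_{ij}v_iu_j$. Together with the relations of $A$, this gives
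$$(u_j+v_j)(u_i+v_i)=q_{ij}(u_i+v_i)(u_j+v_j).$$
Since $v_iu_i=\zeta_iu_iv_i$, the quantum binomial formula gives $(u_i+v_i)^{b_i}=u_i^{b_i}+v_i^{b_i}$. The two summands on the right commute, so
$$(u_i+v_i)^{a_i}=u_i^{a_i}+v_i^{a_i}=0.$$
Thus $x_i\mapsto u_i+v_i$ defines a homomorphism $\Delta$ with the required properties.

2) Let the braiding be given on a basis $x_1,\dots,x_r$ by $x_i\otimes x_j\mapsto q_{ij}x_j\otimes x_i$. The Nichols algebra is connected and $\mathbb{N}^r$-graded, with $|x_i|=e_i$, and so it is local when it is finite dimensional. Its comultiplication is a counital algebra homomorphism to $A\otimes_\chi A$, where $\chi(e_i,e_j)=q_{ij}$ (see \cite{AS}).

3) Take $\Gamma=0$ and the comultiplication of the Hopf algebra.
\end{proof}

\begin{remark}
The conclusion of Theorem \ref{thm.main} depends only on the $k$-linear triangulated category $\cT$. It therefore holds for every self-injective algebra whose stable category is triangle equivalent to that of an algebra in Setup \ref{setup}.

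For a general self-injective algebra, Sections \ref{sec.deform} and \ref{sec.covers} remain available, and the missing step is the inclusion $\cS[-1]\subseteq\cF(\cS)$. Lemma \ref{lem.filtration} cannot supply it in that generality. Indeed, $\Aut^0(A)$ fixes every simple module up to isomorphism, whereas the syzygy of a simple module is usually not stably isomorphic to an iterated self-extension of that module.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AS} N. Andruskiewitsch and H.-J. Schneider, \emph{Pointed Hopf algebras}, in: New directions in Hopf algebras, MSRI Publ. 43, Cambridge Univ. Press, 2002, 1--68.

\bibitem{Ca} J. F. Carlson, \emph{A characterization of endotrivial modules over $p$-groups}, Manuscripta Math. 97 (1998), 303--307.

\bibitem{Ch} J. D. Christensen, \emph{Ideals in triangulated categories: phantoms, ghosts and skeleta}, Adv. Math. 136 (1998), 284--339.

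\bibitem{Du} A. Dugas, \emph{Torsion pairs and simple-minded systems in triangulated categories}, Appl. Categ. Structures 23 (2015), 507--526.

\bibitem{Ha} D. Happel, \emph{Triangulated categories in the representation theory of finite dimensional algebras}, London Math. Soc. Lecture Note Ser. 119, Cambridge Univ. Press, 1988.

\bibitem{HS} B. Huisgen-Zimmermann and M. Saor\'in, \emph{Geometry of chain complexes and outer automorphisms under derived equivalence}, Trans. Amer. Math. Soc. 353 (2001), 4757--4777.

\bibitem{KL} S. Koenig and Y. Liu, \emph{Simple-minded systems in stable module categories}, Q. J. Math. 63 (2012), 653--674.

\bibitem{Lu} G. Lusztig, \emph{Introduction to quantum groups}, Progr. Math. 110, Birkh\"auser, 1993.

\bibitem{Ro} R. Rouquier, \emph{Representation dimension of exterior algebras}, Invent. Math. 165 (2006), 357--367.

\bibitem{Z} Z. Zhang, \emph{A note on simple-minded systems and weakly simple-minded systems over self-injective algebras}, arXiv:2606.21881.

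\bibitem{Bis} \emph{Simple-minded systems over self-injective biserial algebras}, arXiv:2612.34085.

\end{thebibliography}
\end{document}
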